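\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newcommand{\seq}{\subseteq}
\newcommand{\abar}{\bar{a}}
\newcommand{\bbar}{\bar{b}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\noit}[1]{\smallskip\noindent\textit{#1}}
\newcommand{\claim}{\hfill$\dashv_{\text{\scriptsize{claim}}}$}

\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\Th{\operatorname{Th}}
\def\acl{\operatorname{acl}}
\def\tp{\operatorname{tp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}

\title[Superstability for geometrically sparse sets]{A short proof of superstability for geometrically sparse sets}
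\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given an infinite geometrically sparse set $A\seq\Z$, a theorem of Conant says that $(\Z,+,0,A)$ is superstable of $U$-rank $\omega$. We give a short proof using only linear algebra and textbook properties of $U$-rank. The nonstandard elements of $A$ fall into countable archimedean classes, whose spans are linearly independent modulo $\Z$. We then count types using two explicit kinds of automorphisms. No quantifier elimination or analysis of induced structure is needed.
\end{abstract}

\maketitle

\section{Introduction}

The first proper stable expansions of the group $(\Z,+,0)$ were found by Palac\'{i}n and Sklinos \cite{PaSk} and by Poizat \cite{PoZ}. They have the form $\cZ_A:=(\Z,+,0,A)$, where $A$ is a rapidly growing set such as the powers of $2$. Conant \cite{CoSS} placed these examples in a much larger class. He calls $A\seq\Z$ \emph{geometrically sparse} if some function $f\colon A\to\R^+$ has the following two properties: $|a-f(a)|$ is bounded on $A$, and $\{\frac{s}{t}:s,t\in f(A),~t\leq s\}$ is a closed discrete subset of $\R$. The factorials and the Fibonacci numbers are examples, as are all of their subsets. The purpose of this paper is to give a simpler proof of the main result of \cite{CoSS}.

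\begin{alphatheorem}[Conant]\label{Athm:GS}
For every infinite geometrically sparse set $A\seq\Z$, the theory of $\cZ_A$ is superstable and has $U$-rank $\omega$.
\end{alphatheorem}

The proof in \cite{CoSS} has four parts. First, estimates on sumsets and theorems of Casanovas and Ziegler \cite{CaZi} reduce stability to that of the structure induced on $A$. Second, a detailed study of linear equations over $A$ interprets this structure in an expansion of the successor function, for which quantifier elimination is proved. Third, a transfer theorem bounds the $U$-rank from above. Fourth, the lower bound is taken from \cite[Theorem 1]{PaSk}, which rests on Buechler's dichotomy and the theory of $1$-based groups. Conant and Laskowski \cite{CoLa} later showed that a general theorem on weakly minimal structures can replace the sumset estimates, and that it is enough to check mutual algebraicity of the induced structure. That route still depends on \cite{CaZi} and on the last two parts. Lambotte and Point \cite{LaPo} treat an overlapping class of sets, and one of their proofs replaces \cite{CaZi} by quantifier elimination for $\cZ_A$ in a larger language. They require the ratios of consecutive elements of $A$ to have a limit.

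The proof below works directly in an elementary extension $(G,+,0,A^*)$ of $\cZ_A$, and uses none of these results. The quotient $G/\Z$ is a $\Q$-vector space. We call the extension \emph{decomposable} if $A^*\backslash A$ has a partition into countable sets whose spans in $G/\Z$ are independent. In Section \ref{sec:dec}, we prove the following criterion.

\begin{alphatheorem}\label{Athm:dec}
Let $A\seq\Z$ be infinite. Suppose that, for every cardinal $\kappa$, $\cZ_A$ has a decomposable $\kappa$-saturated elementary extension. Then $\Th(\cZ_A)$ is superstable of $U$-rank $\omega$.
\end{alphatheorem}

The idea is that a decomposable extension is a direct sum of countable structures, amalgamated over $\Z$. There are at most $2^{\aleph_0}$ such structures up to isomorphism, and permuting isomorphic summands gives an automorphism. So there are few types. In Section \ref{sec:GS}, we deduce Theorem \ref{Athm:GS} by partitioning $A^*\backslash A$ according to order of magnitude.

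Several ideas in the proof come from earlier work. For the direct study of saturated models of expansions of $(\Z,+,0)$, see Poizat \cite[Th\'{e}or\`{e}me 25]{PoZ} and the recent rank computations of Gioiello \cite{Gio}. Lemma \ref{lem:perm} is an additive analogue of the decomposition of mutually algebraic structures into components, due to Laskowski \cite{Lask}, which Braunfeld and Laskowski \cite[Theorem 3.3]{BrLa} use to count types. For the upper bound on $U$-rank we separate the elements spanned by $A^*$ and the parameters from the remaining ones, as in \cite[Theorem 2]{PaSk} and \cite[Section 2]{CoSS}. The use of $n$-fold sums for the lower bound is suggested in \cite{PaSk} for the powers of an integer. Finally, dividing a sum by its dominant term, as we do in Section \ref{sec:GS}, is the idea behind Poonen's argument in \cite[Section 7.1]{CoSS}. Our contribution is to decompose the whole group, rather than the structure induced on $A$. This is what makes a description of the definable sets unnecessary.

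\section{Preliminaries on $U$-rank and the group of integers}\label{sec:pre}

As in \cite{CoSS}, the $U$-rank of a theory is the supremum of the $U$-ranks of its $1$-types. The following standard facts are all the stability theory that we need (see \cite{Las}, or the textbooks \cite{PiGST} and \cite{Pobook}).

\begin{fact}\label{fact:U}
Let $T$ be a countable complete theory. In parts $(b)$ through $(d)$, assume $T$ is superstable.
\begin{enumerate}[$(a)$]
\item If $|S_1(B)|\leq |B|+2^{\aleph_0}$ for all parameter sets $B$, then $T$ is superstable.
\item If $U(p)>\alpha$ then, for any cardinal $\lambda$, there is a parameter set over which $p$ has at least $\lambda$ complete extensions of $U$-rank at least $\alpha$.
\item A type has $U$-rank $0$ if and only if it is algebraic. If $\bbar\in\acl(B\abar)$ then $U(\bbar/B)\leq U(\abar/B)$.
\item $U(\abar\bbar/B)=U(\abar/B\bbar)+U(\bbar/B)$, provided both terms on the right are finite.
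\end{enumerate}
\end{fact}

\begin{remark}
Part $(b)$ is often taken as part of the definition of $U$-rank. To obtain it from the definition by forking, let $q$ be a dividing extension of $p$ with $U(q)\geq\alpha$, and assume $\lambda$ is infinite. For some finite $k$, there is a $k$-inconsistent family of $\lambda$ conjugates of $q$ over the domain of $p$. Now take nonforking extensions of these to a common set.
\end{remark}

\begin{convention}
We add a constant for $1$ to the language of $\cZ_A$. This affects neither superstability nor the $U$-rank of the theory. Thus $\Z\seq\acl(\emptyset)$, and isomorphisms fix $\Z$ pointwise.
\end{convention}

Let $\cG=(G,+,0,1,A^*)$ be an elementary extension of $\cZ_A$. Then $G$ is torsion-free, and each $x\in G$ has a unique remainder in $\{0,\ldots,n-1\}$ modulo $nG$, for every $n\geq 1$. Moreover, $nx\in\Z$ implies $x\in\Z$. So $G/\Z$ is divisible and torsion-free, i.e., it is a $\Q$-vector space.

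\begin{definition}
$~$
\begin{enumerate}
\item Given $X\seq G$, let $[X]$ be the set of $x\in G$ such that, for some $n\geq 1$, $nx$ is in the subgroup generated by $X\cup\{1\}$. Thus $[X]/\Z$ is the span of the image of $X$ in $G/\Z$.
\item $\cG$ is \textbf{decomposable} if $A^*\backslash A$ can be partitioned into countable sets $C$ so that the sum of the subspaces $[C]/\Z$ is direct.
\end{enumerate}
\end{definition}

Since $G$ is torsion-free, every element of $[X]$ is definable over $X$. In particular, $[X]$ is countable when $X$ is.

\section{Counting types in decomposable extensions}\label{sec:dec}

In this section, we fix an infinite set $A\seq\Z$ and prove Theorem \ref{Athm:dec}. Let $\cG$ be a decomposable $\aleph_1$-saturated elementary extension of $\cZ_A$. Choose a complement to $\bigoplus_C[C]/\Z$ in $G/\Z$, and write it as a direct sum of lines. This yields countable subgroups $G_i$ of $G$, each containing $\Z$, such that
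\[
G/\Z=\bigoplus_{i\in I}G_i/\Z\qquad\text{and}\qquad A^*\seq\bigcup_{i\in I}G_i.\tag{$\dagger$}
\]
Let $\cG_i=(G_i,+,0,1,A^*\cap G_i)$. Given $J\seq I$, let $G_J=\Z+\sum_{i\in J}G_i$.

We need two bounds on the number of types. The first comes from permuting the summands in $(\dagger)$.

\begin{lemma}\label{lem:perm}
For any $J\seq I$, the elements of $G_{I\backslash J}$ realize at most $2^{\aleph_0}$ types over $G_J$.
\end{lemma}
\begin{proof}
We may ignore the countably many elements of $\Z$. For every other $x\in G_{I\backslash J}$, fix an expression $x=x_1+\ldots+x_n$, where $x_k\in G_{i_k}$ and $i_1,\ldots,i_n\in I\backslash J$ are distinct. Assign to $x$ the sequence of isomorphism types of the countable pointed structures $(\cG_{i_k},x_k)$. There are at most $2^{\aleph_0}$ such sequences. Suppose that $y=y_1+\ldots+y_n$, with $y_k\in G_{j_k}$, is assigned the same sequence as $x$. It suffices to find an automorphism of $\cG$ which fixes $G_J$ pointwise and sends $x$ to $y$.

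Partition the finite set $F=\{i_1,\ldots,i_n,j_1,\ldots,j_n\}$ according to the isomorphism type of $\cG_i$. The injection $i_k\mapsto j_k$ extends to a permutation $\tau$ of $F$ preserving each part. Let $\tau$ be the identity on $I\backslash F$. Choose isomorphisms $\sigma_i\colon\cG_i\to\cG_{\tau(i)}$ so that $\sigma_{i_k}(x_k)=y_k$ for all $k$, and $\sigma_i$ is the identity for $i\not\in F$. For finite sums with $g_i\in G_i$, define
\[
\sigma\Big(\sum_i g_i\Big)=\sum_i\sigma_i(g_i).
\]
If $\sum_i g_i=0$ then every $g_i$ is in $\Z$ by $(\dagger)$, and so $\sum_i\sigma_i(g_i)=\sum_i g_i=0$. Therefore $\sigma$ is a well-defined group endomorphism of $G$. The same construction applied to the maps $\sigma_i^{-1}$ gives its inverse. Both maps preserve $A^*$, since $A^*\seq\bigcup_i G_i$. So $\sigma$ is the required automorphism.
\end{proof}

The second bound does not use decomposability.

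\begin{lemma}\label{lem:gen}
If $A^*\seq X\seq G$, then the elements of $G\backslash[X]$ realize at most $2^{\aleph_0}$ types over $X$.
\end{lemma}
\begin{proof}
It suffices to show that $\tp(x/X)=\tp(y/X)$ whenever $x,y\in G\backslash[X]$ have the same remainder modulo $nG$ for all $n\geq 1$. In this case $d=y-x$ is uniquely divisible by every $n\geq 1$, and so $qd\in G$ is defined for all $q\in\Q$. Since $x$ and $y$ are nonzero in the vector space $G/[X]$, there is a homomorphism $\ell\colon G\to\Q$, vanishing on $[X]$, with $\ell(x)=1$ and $\ell(y)\neq 0$. Define
\[
\sigma(g)=g+\ell(g)d.
\]
Since $1+\ell(d)=\ell(y)$, this endomorphism has inverse $g\mapsto g-\frac{\ell(g)}{\ell(y)}d$. It fixes $[X]$ pointwise, and $[X]$ contains $A^*\cup\{1\}$. So $\sigma$ is an automorphism of $\cG$ over $X$, and $\sigma(x)=y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Athm:dec}]
Let $B$ be an arbitrary parameter set. By assumption, we may take $B$ to lie in a decomposable $(|B|+\aleph_0)^+$-saturated extension $\cG$. With notation as in $(\dagger)$, fix $J\seq I$ such that $B\seq G_J$ and $|G_J|\leq|B|+\aleph_0$.

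Every element of $G$ has the form $u+v$, with $u\in G_J$ and $v\in G_{I\backslash J}$, and its type over $B$ is determined by $u$ and $\tp(v/G_J)$. By Lemma \ref{lem:perm},
\[
|S_1(B)|\leq |G_J|\cdot 2^{\aleph_0}\leq|B|+2^{\aleph_0}.
\]
So $\Th(\cZ_A)$ is superstable by Fact \ref{fact:U}$(a)$. We compute the $U$-rank in three claims.

\noit{Claim 1}: Every $1$-type containing $A(x)$ has $U$-rank at most $1$.

\noit{Proof}: By saturation, a nonalgebraic type in $S_1(B)$ has a realization outside $G_J$. If the type contains $A(x)$, then this realization is in $G_{I\backslash J}$ by $(\dagger)$. So, by Lemma \ref{lem:perm}, at most $2^{\aleph_0}$ nonalgebraic types in $S_1(B)$ contain $A(x)$. Since $B$ was arbitrary, the claim follows from Fact \ref{fact:U}$(b)$ with $\alpha=1$.\claim

\noit{Claim 2}: Every $1$-type has $U$-rank at most $\omega$.

\noit{Proof}: Any $x\in[A^*\cup B]$ is definable over $B\abar$, for some finite tuple $\abar$ from $A^*$. By Claim 1 and Fact \ref{fact:U}$(c,d)$, we have $U(x/B)\leq U(\abar/B)\leq|\abar|$. So, by Lemma \ref{lem:gen} with $X=A^*\cup B$, at most $2^{\aleph_0}$ types in $S_1(B)$ have infinite $U$-rank. Since $B$ was arbitrary, the claim follows from Fact \ref{fact:U}$(b)$ with $\alpha=\omega$.\claim

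\noit{Claim 3}: For every $n\geq 1$, there is $s\in G$ with $U(s/\emptyset)\geq n$.

\noit{Proof}: Since $A$ is infinite, $A^*$ is uncountable by saturation. So we may successively choose $a_1,\ldots,a_n\in A^*$ and $i_1,\ldots,i_n\in I$ such that $a_k\in G_{i_k}$ and
\[
a_k\not\in\acl(a_1,\ldots,a_{k-1})\cup G_{i_1}\cup\ldots\cup G_{i_{k-1}}.
\]
The indices $i_k$ are distinct, and no $a_k$ is in $\Z$. By Claim 1 and Fact \ref{fact:U}$(c,d)$, we have $U(\abar/\emptyset)=n$. Let $s=a_1+\ldots+a_n$, and consider the $s$-definable set
\[
D=\{\bbar\in (A^*)^n:b_1+\ldots+b_n=s\}.
\]
In the direct sum $(\dagger)$, $s$ has a nonzero component at each of $i_1,\ldots,i_n$, while an element of $A^*$ has at most one nonzero component. Therefore $D\seq(G_{i_1}\cup\ldots\cup G_{i_n})^n$. So $D$ is countable, and hence finite by saturation. Since $\abar\in D$, we have $\abar\in\acl(s)$, and so $U(s/\emptyset)\geq n$ by Fact \ref{fact:U}$(c)$.\claim

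\smallskip

By Claims 2 and 3, $\Th(\cZ_A)$ has $U$-rank $\omega$.
\end{proof}

\section{Geometrically sparse sets have decomposable extensions}\label{sec:GS}

Theorem \ref{Athm:GS} is immediate from Theorem \ref{Athm:dec} and the next result.

\begin{proposition}\label{prop:GS}
If $A\seq\Z$ is geometrically sparse then, for every cardinal $\kappa$, $\cZ_A$ has a decomposable $\kappa$-saturated elementary extension.
\end{proposition}
\begin{proof}
Fix $f\colon A\to\R^+$ as in the definition of geometric sparsity, and an integer $K$ with $|a-f(a)|\leq K$ for all $a\in A$. Let $R=\{f(a)/f(b):a,b\in A\}$. The set $R\cap[1,\infty)$ is closed and discrete, and $R$ is closed under reciprocals. So $R\cap[\frac{1}{N},N]$ is finite for every integer $N\geq 1$. In particular, $R$ is countable.

Let $\R^*$ be a $\kappa$-saturated elementary extension of $(\R,+,\cdot,<,\Z,A,f)$, where $f$ is taken to be $0$ outside $A$. Let $G$ and $A^*$ be the interpretations of $\Z$ and $A$ in $\R^*$. Then $\cG=(G,+,0,1,A^*)$ is a $\kappa$-saturated elementary extension of $\cZ_A$. As usual, $x\in\R^*$ is \emph{finite} if $|x|\leq N$ for some $N\in\Z$, and \emph{infinite} otherwise. The finite elements of $G$ are exactly those of $\Z$. So if $a\in A^*\backslash A$, then $a$ is infinite, and $f(a)$ is positive and infinite.

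Given $a,b\in A^*\backslash A$, write $a\sim b$ if $\frac{1}{N}\leq f(a)/f(b)\leq N$ for some integer $N\geq 1$. This is an equivalence relation, and we show that its classes witness decomposability. Since $R\cap[\frac{1}{N},N]$ is finite, elementarity shows that $f(a)/f(b)$ is a \emph{standard} real number in $R$ whenever $a\sim b$. For each class $C$, fix some $t_C\in f(C)$. Then
\[
\text{for every $a\in C$ there is $r\in R$ such that }|a-rt_C|\leq K.\tag{$\dagger\dagger$}
\]
An interval of length $2K$ contains at most $2K+1$ elements of $G$, and so each class $C$ is countable.

It remains to prove independence. The elements $rt_C+e$, with $r\in\R$ and $e$ finite, form a $\Q$-subspace of $\R^*$. This subspace contains $C\cup\{1\}$ by $(\dagger\dagger)$, and so it contains $[C]$. Now fix distinct classes $C_1,\ldots,C_n$, with $n\geq 1$, and elements $x_k\in[C_k]\backslash\Z$. We must show $x_1+\ldots+x_n\not\in\Z$. Write $x_k=r_kt_{C_k}+e_k$, with $r_k\in\R$ and $e_k$ finite. Then $r_k\neq 0$, since $x_k$ is infinite. We may assume that $t=t_{C_1}$ is the largest of the $t_{C_k}$. As the classes are distinct, $t_{C_k}/t$ is infinitesimal for $k>1$. As $t$ is infinite, each $e_k/t$ is infinitesimal too. So $(x_1+\ldots+x_n)/t$ is infinitely close to the nonzero real number $r_1$. Therefore $x_1+\ldots+x_n$ is infinite, and so it is not in $\Z$.
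\end{proof}

\end{document}
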